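\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\R{\mathbb{R}}\def\1{\mathbf{1}}\def\ep{\varepsilon}
\def\osc{\operatorname{osc}}\def\supp{\operatorname{supp}}

\title{\bf Necessary and Sufficient Conditions for Exponential Ergodicity of
CBIRE-Processes with Competition and Catastrophes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous-state branching processes with immigration in a L\'evy
environment, with competition and catastrophes. Under a weak non-degeneracy
assumption, which allows arbitrarily singular jump measures, exponential
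ergodicity in a weighted total variation distance is shown to be equivalent to
a Lyapunov condition. For power weights, convex competition and a continuous
catastrophe rate with a limit at infinity, we obtain an explicit necessary and
sufficient condition with no non-degeneracy assumption on the noise. The proof
rests on a multiscale coupling that shifts the times of jumps and leaves their
sizes unchanged.
\end{abstract}

\section{Introduction}
\subsection{Background}

Continuous-state branching processes with immigration (CBI-processes) can be
constructed as solutions of stochastic equations \cite{DL06}. This makes it
possible to add competition, a L\'evy environment \cite{HLX,PP} and
catastrophes \cite{MS}. Chen, Fang, Ji and Wang \cite{CFJW} combined the three
effects in the {\it CBIRE-process with competition and catastrophes}
\begin{equation}\label{X}
\begin{split}
X_t={}&X_0+\int_0^t[\alpha-bX_s-g(X_s)]\,\d s+\sigma\int_0^t\sqrt{X_s}\,\d W_s
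+\int_0^t\!\int_0^\infty\!\!\int_0^{X_{s-}}z\,\tilde M(\d s,\d z,\d u)\\
&+\int_0^tX_{s-}\,\d L_s
+\int_0^t\!\int_{[0,1]}\int_0^{r(X_{s-})}(z-1)X_{s-}\,Q(\d s,\d z,\d u),
\end{split}
\end{equation}
where $L_t=\beta_0t+\beta_1B_t+\int_0^t\int_\R(\e^z-1)\tilde N(\d s,\d z)$.
The Brownian motions $W,B$ and the Poisson random measures $M,N,Q$ are
independent. The latter have intensities $\d s\,\mu(\d z)\,\d u$,
$\d s\,\nu(\d z)$ and $\d s\,q(\d z)\,\d u$, where $q$ is a probability measure
on $[0,1]$, $\nu(\{0\})=0$ and
\[
\int_0^\infty(z\wedge z^2)\,\mu(\d z)+\int_{|z|\le1}z^2\,\nu(\d z)
+\int_{|z|>1}|\e^z-1|\,\nu(\d z)<\infty .
\]
Throughout, $\alpha>0$, $\sigma,\beta_1\ge0$ and $b,\beta_0\in\R$. The
competition mechanism $g$ is continuous and nondecreasing with $g(0)=0$, and the
catastrophe rate $r\ge0$ is Borel and locally bounded.

Known results on total variation convergence for such models ask the branching
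noise to be strong or regular. Grey's condition is used in \cite{LM} for
CBI-processes and in \cite{FJKR} in a random environment. Nonlinear branching
processes are treated in \cite{LW,LZZ} when there is a diffusion term or a power
lower bound on the small jumps. Grey's condition is avoided in \cite{LLWZ,CM} by
requiring $\mu$ to overlap with its translates or to have an absolutely
continuous part.

For the full equation \eqref{X}, the best result we know is
\cite[Theorem 1.1]{CFJW}. It proves exponential ergodicity with the weight
$(1+x)^\theta$, $0<\theta<1$, under four assumptions:
\begin{itemize}
\item[(A1)] $r$ is globally Lipschitz;
\item[(A2)] $\int_0^{1/x}(1-zx)^3[\nu(\d\ln z)+r(x)q(\d z)]=o(x^\theta)$ as
$x\to\infty$;
\item[(A3)] $\sigma>0$, or else $\int_0^1z\,\mu(\d z)=\infty$ and
$\liminf_{x\to0}(\mu\wedge(\delta_x*\mu))(\R_+)>0$;
\item[(A4)] $\limsup_{x\to\infty}[\beta_0-b-g(x)/x+(\theta-1)\beta_1^2/2
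-J_\theta(x)]<0$, where
\[
J_\theta(x)=\int_\R[1+\theta(\e^z-1)-\e^{\theta z}]\,\nu(\d z)
+r(x)\int_{[0,1]}(1-z^\theta)\,q(\d z)\ge0 .
\]
\end{itemize}
Our aim is to remove (A1), (A2) and the overlap condition in (A3), to include
branching mechanisms of finite variation, and to replace (A4) by the exact
threshold.

\subsection{Main result}

Let $(P_t)_{t\ge0}$ be the semigroup of $X$. For $V\ge1$, let $\mathcal P_V$ be
the set of probability measures on $\R_+$ that integrate $V$, with the distance
$W_V(\pi_1,\pi_2)=\int V\,\d|\pi_1-\pi_2|$. As in \cite{CFJW}, $X$ is called
{\it exponentially ergodic in $W_V$}, with rate $\lambda>0$, if it has a unique
stationary distribution $\pi$, which lies in $\mathcal P_V$, and
\begin{equation}\label{erg}
\sup_{t\ge0}\e^{\lambda t}W_V(\varrho P_t,\pi)<\infty
\qquad\text{for all }\varrho\in\mathcal P_V .
\end{equation}
Define
\[
\kappa_\theta(x)=\theta\Big[\beta_0-b-\frac{g(x)}x
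+\frac{(\theta-1)\beta_1^2}2\Big]-J_\theta(x).
\]

\begin{thm}\label{main}
Let $V(x)=(1+x)^\theta$ with $\theta\in(0,1)$. Assume {\rm(i)} or {\rm(ii)}:
\begin{itemize}
\item[\rm(i)] $\sigma+\beta_1>0$, or $\int_0^1z\,(\mu+\nu)(\d z)=\infty$, or
$\nu((-\infty,0))>0$;
\item[\rm(ii)] $g(x)/x$ is nondecreasing, $r$ is continuous, and $X$ has no
absorbing state.
\end{itemize}
If $\limsup_{x\to\infty}\kappa_\theta(x)<0$, then $X$ is exponentially ergodic
in $W_V$. Conversely, even without {\rm(i)} or {\rm(ii)}, exponential ergodicity
with rate $\lambda$ implies $\liminf_{x\to\infty}\kappa_\theta(x)\le-\lambda$.
\end{thm}

Hence, under (i) or (ii), the condition $\kappa_\theta(\infty)<0$ is necessary
and sufficient whenever this limit exists. An absorbing state exists only in a
trivial situation: $\sigma=\beta_1=0$, $\mu=\nu=0$, and
$\alpha+(\beta_0-b)x-g(x)$ has a zero $x_*$ with $r(x_*)q([0,1))=0$. For convex
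competition, including the logistic case, this gives a complete answer.

\begin{cor}\label{convex}
Let $g$ be convex and let $r$ be continuous with a limit in $[0,\infty]$ at
infinity. For $V(x)=(1+x)^\theta$, $\theta\in(0,1)$, the process $X$ is
exponentially ergodic in $W_V$ if and only if $\kappa_\theta(\infty)<0$ and $X$
has no absorbing state.
\end{cor}

Some remarks on these results are in order.
\begin{itemize}
\item[(1)] Theorem \ref{main} contains \cite[Theorem 1.1]{CFJW}. Indeed, (A3)
implies (i), and our condition on $\kappa_\theta$ is (A4) with $J_\theta$
replaced by the larger quantity $J_\theta/\theta$. A newly covered example is
$\sigma=0$ and $\mu=\sum_n2^{n!}\delta_{2^{-n!}}$, for which both Grey's
condition and the overlap condition fail. The branching noise may also be absent,
since the environment or the catastrophes alone can produce the mixing. General
weights are treated in Theorem \ref{general}.

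\item[(2)] Assumptions (i) and (ii) cannot both be dropped, even if there is no
absorbing state. Take $\sigma=\beta_1=0$, $\mu=0$, $\beta_0-b=1$ and
\[
g(x)=\alpha(x\wedge1),\quad \nu=\delta_{\ln2},\quad q=\delta_{1/2},\quad
r(x)=2\wedge(x-4)^+ .
\]
Then $\kappa_\theta(\infty)=(2^\theta-1)(1-2^{1-\theta})<0$. But the process
started at $x>2$ stays in $x2^{\mathbb Z}$, so it is not ergodic. We do not
classify all the cases in which both (i) and (ii) fail.

\item[(3)] The difficult case is that of a singular $\mu$ of infinite variation
together with a singular $\nu$. There we move one jump in time and use that it
does not commute with the drift. This source of smoothing is known from Nourdin
and Simon \cite{NS} and Kulik \cite{Ku}. Here the solution is not differentiable
in the jump time, and the compensators of $M$ and $N$ may cancel at infinitely
many scales. We therefore choose a different coupling at each scale and show that
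the times needed to pass the scales are summable. The resulting rate $\lambda$
is not explicit.
\end{itemize}

Section 2 collects basic properties of \eqref{X} and a coupling lemma. In
Section 3 we state a general theorem, construct the local couplings, and prove
all the results.

\section{The strong solution and a coupling lemma}

We write $a,\Lambda$ for positive constants that may change from line to line,
and $A\lesssim A'$ for $A\le\Lambda A'$. We put
$\|\pi_1-\pi_2\|=\sup_E|\pi_1(E)-\pi_2(E)|$.

\subsection{Basic properties of the solution}

When $r=0$, equation \eqref{X} has a unique nonnegative non-explosive strong
solution $X^\circ$; see \cite[Theorem 2.1]{CFJW} or \cite{PP}. Since $r$ is
locally bounded, $X$ is obtained from $X^\circ$ by interlacing. It does not
explode, because for $\tau_n=\inf\{t:X_t\ge n\}$,
\begin{equation}\label{mean}
\E_xX_{t\wedge\tau_n}\le(x+\alpha t)\e^{|\beta_0-b|t}.
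\end{equation}
The jump maps of $X^\circ$ are nondecreasing. So two copies $X^\circ,Y^\circ$
driven by the same noise (the {\it synchronous coupling}) cannot cross without
meeting, and they stay ordered. As $g$ is nondecreasing,
\begin{equation}\label{sync}
\e^{-|\beta_0-b|t}|X^\circ_t-Y^\circ_t|\quad\text{is a supermartingale.}
\end{equation}
If $\bar r\ge r$ is continuous and $f\ge0$ is bounded and continuous, then
\begin{equation}\label{dom}
P_tf(x)\ge\E_x\big[\e^{-\int_0^t\bar r(X^\circ_s)\d s}f(X^\circ_t)\big],
\end{equation}
and the right-hand side is continuous in $x$ by \eqref{sync}.

To {\it delete} a family of jumps of locally bounded rate means to remove them
from the equation while keeping their compensator as a drift. On a bounded time
interval, the new process has a law absolutely continuous with respect to the old
one. We also use the following case of the Mecke formula, which was applied to
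CBI couplings in \cite{CM}. Let some atoms of the noise be {\it marked}, at a
finite rate $\rho$, and let $\Omega_i$ be the event that $[0,H]$ contains exactly
$i$ marked atoms. Then
\begin{equation}\label{mecke}
\E[f(\text{noise});\Omega_1]=\rho H\,
\E[f(\text{noise with one extra marked atom});\Omega_0],
\end{equation}
where the extra atom is independent of the noise and its time is uniform on
$[0,H]$.

\subsection{A crossing lemma}

The next lemma is a discrete intermediate value theorem. It takes the place of
differentiation with respect to a jump time.

\begin{lem}\label{cross}
Let $F,F'$ be jointly measurable real processes on $[0,H]$, let $\Omega'$ be an
event, and let $S$ be independent and uniform on $[0,H]$. Let $\ell\ge1$ be an
integer, $h=H/\ell$ and $\xi\ge8\zeta>0$. Suppose that for every $s\in(0,h)$,
with probability at least $1/2$, the event $\Omega'$ occurs and
\begin{itemize}
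\item[\rm(a)] some interval of length $\xi$ lies between $F(0)$ and $F(H)$, and
also between $F'(0)$ and $F'(H)$;
\item[\rm(b)] the increments along $0<s<s+h<\dots<s+(\ell-1)h<H$ satisfy
\[
\sum(|\Delta F|-\zeta)^++\sum(|\Delta F'|-\zeta)^+\le\xi/8 .
\]
\end{itemize}
Then there is a measure of mass at least $\xi/(8\ell\zeta)$ on
$\{(x,y):|x-y|\le2\zeta\}$ whose marginals are dominated by
$\P(F(S)\in\cdot\,,\Omega')$ and $\P(F'(S)\in\cdot\,,\Omega')$.
\end{lem}

\begin{proof}
The interval in (a) contains at least $3\xi/(8\zeta)$ disjoint open cells of
length $2\zeta$. An increment that jumps over $i\ge1$ cells contributes at least
$i\zeta$ to the sum in (b). Hence at least $\xi/(4\zeta)$ cells are visited by
both sequences $(F(s+ih))_{0\le i<\ell}$ and $(F'(s+ih))_{0\le i<\ell}$. In each
such cell, pair the first visits and give the pair mass $1/\ell$. Now take
expectations and average over $s$.
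\end{proof}

\section{A general criterion for exponential ergodicity}

Let $V\ge1$ be a locally bounded Borel function with $V(x)\to\infty$ as
$x\to\infty$. We use two conditions.

\begin{cond}[Non-degeneracy]\label{N}
Assumption {\rm(i)} or {\rm(ii)} of Theorem \ref{main} holds.
\end{cond}

\begin{cond}[Lyapunov condition]\label{L}
There are $\lambda,\Lambda>0$ such that
$P_tV\le\Lambda\e^{-\lambda t}V+\Lambda$ for all $t\ge0$.
\end{cond}

\begin{thm}\label{general}
Under Condition \ref{N}, the process $X$ is exponentially ergodic in $W_V$ if and
only if Condition \ref{L} holds.
\end{thm}

Let $\mathcal L$ be the generator of $X$. By It\^o's formula and Fatou's lemma,
Condition \ref{L} holds if $V\in C^2(\R_+)$ and
$\mathcal LV\le\Lambda-\lambda V$. So Theorem \ref{general} contains the general
theorem in \cite[Section 3]{CFJW}.

Call $x_0$ a {\it Dobrushin point} if it has a neighbourhood $O$ such that
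\[
\sup_{x,y\in O}\|P_t(x,\cdot)-P_t(y,\cdot)\|<1\quad\text{for some }t>0 .
\]
Most of the work consists in finding such points.

\subsection{Local coupling: Gaussian noise or finite variation}

\begin{prop}\label{gauss}
If $\sigma+\beta_1>0$, then every $x_0>0$ is a Dobrushin point.
\end{prop}

\begin{proof}
We use reflection. Drive $Y^\circ$ by $(-W,-B,M,N)$ until it meets $X^\circ$, and
let $D=|X^\circ-Y^\circ|$. The paths stay ordered and \eqref{sync} remains true.
While $X^\circ\in[x_0/2,2x_0]$ and $0<D\le d_0$, with $d_0$ small, concavity
shows that $1-\e^{-D}$ has drift at most $\Lambda D-a\le-a/2$. The mean exit time
from this region is therefore $\lesssim D_0$. If $T$ is small and the starting
points are near $x_0$, it is unlikely that before $T$ a catastrophe occurs or
$X^\circ$ leaves $[x_0/2,2x_0]$. The probability that $D$ reaches $d_0$ before
$T$ is $\lesssim D_0$. Taking $D_0$ small finishes the proof.
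\end{proof}

Now let $\sigma=\beta_1=0$ and $\int_0^1z\,\mu(\d z)<\infty$, and put
$\gamma_0(x)=\alpha+(\beta_0-b-\int z\,\mu(\d z))x-g(x)$. We say that a map
$Kx=x+w_0+w_1x$, other than the identity, is {\it available} at $x_0>0$ in each
of these cases:
\begin{itemize}
\item $Kx=\e^zx$ with $z\in\supp\nu$;
\item $Kx=zx$ with $z\in\supp q$, and $r$ is bounded away from zero near $x_0$;
\item $Kx=x+z$ with $z\in\supp\mu$, and $\nu=0$.
\end{itemize}

\begin{prop}\label{fv}
In this setting, if $K$ is available at $x_0$ and
$\vartheta:=\gamma_0(Kx_0)-(1+w_1)\gamma_0(x_0)\ne0$, then $x_0$ is a Dobrushin
point.
\end{prop}

\begin{proof}
Fix $n>x_0+Kx_0$ and replace $g$ by $g(\cdot\wedge n)$. Delete the catastrophes,
the jumps of $N$ with $|z|>\delta_0$ and the jumps of $M$ with $z>\delta$. Here
$\delta_0,\delta\le1$ are so small that the jumps near $K$ are deleted;
$\delta_0$ is fixed and $\delta$ is chosen below. Write $Z_{s,t}(x)$ for the flow
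of the new equation. With the branching jumps left uncompensated, its drift is
$\alpha+\beta x-g(x)$, where $\beta$ does not depend on $\delta$. Let $U$ be the
martingale formed by the remaining environmental jumps, and put
\begin{equation}\label{F}
F_x(s)=Z_{s,H}(KZ_{0,s}(x)),\qquad0\le s\le H .
\end{equation}
Fix $s$, and let $Z_t=Z_{0,t}(x)$, $\hat Z_t=Z_{s,t}(KZ_s)$ and
$\Delta_t=\hat Z_t-KZ_t$. Since $w_0=0$ or $U=0$,
\[
\d\Delta_t=[\beta w_0-\alpha w_1+(1+w_1)g(Z_t)-g(\hat Z_t)]\,\d t
+\Delta_{t-}(\beta\,\d t+\d U_t)+\d J_t .
\]
Here $J$ collects the branching jumps. Its variation over a time $h$ has mean
$\lesssim m_\delta h$, where $m_\delta=\int_0^\delta z\,\mu(\d z)$. The bracket
is bounded in absolute value by a constant $\Lambda_1$, and it equals $\vartheta$
at $(Z_t,\hat Z_t)=(x_0,Kx_0)$. Lenglart's inequality gives
\begin{equation}\label{leng}
\E\sup_{s\le t\le s+h}\Big|\int_s^t\Delta_{u-}\,\d U_u\Big|
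\lesssim\sqrt h\;\E\sup_{s\le t\le s+h}|\Delta_t| .
\end{equation}
So for small $H$ we have $\E\sup_{s\le t\le s+h}|\Delta_t|\lesssim h$ and
$\E(|\Delta_{s+h}|-\Lambda_1h)^+\lesssim(m_\delta+\sqrt H)h$.

Next, $|F_x(s+h)-F_x(s)|$ is the distance at time $H$ between two solutions that
are $|\Delta_{s+h}|$ apart at time $s+h$. The competition can only reduce this
distance, so the positive part of its change has mean $\lesssim\sqrt Hh$. Thus,
for $F=F_x$, $F'=F_y$ and $\zeta=\Lambda_1h$, the sum in Lemma \ref{cross}(b) has
mean $\lesssim(m_\delta+\sqrt H)H$. Taking $s=0$ and $h=H$, we also get
\[
\E|F_x(0)-F_x(H)-\vartheta H|\le(\Lambda m_\delta+o(1))H,\qquad
\E|F_x(H)-F_y(H)|\lesssim|x-y|,
\]
as $H\to0$ and $x\to x_0$. The same holds for maps of the same type as $K$ that
tend to $K$.

Choose $\delta$, then $H$ and a neighbourhood $\mathcal U$ of $K$, and then a
neighbourhood $O$ of $x_0$, all small. For $x,y\in O$ and each map in
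$\mathcal U$, Lemma \ref{cross} applies with $\xi=|\vartheta|H/2$ and every large
$\ell$. A weak limit as $\ell\to\infty$ shows that the laws of $F_x(S)$ and
$F_y(S)$ have a common part of mass $p=|\vartheta|/(16\Lambda_1)$.

Since $p$ does not depend on $H$, we may assume that, with probability at least
$1-p/4$, the path defining $F_x(S)$ stays below $n$ and is near $x_0$ before time
$S$. Along such a path the deleted jumps have bounded total rate, while before
$S$ the jumps in $\mathcal U$ have intensity bounded below by a fixed nonzero
measure. Restrict $X$ to the event that exactly one deleted jump occurs in
$[0,H]$ and that it belongs to $\mathcal U$. This gives a common part of
$P_H(x,\cdot)$ and $P_H(y,\cdot)$ whose mass is bounded below on $O\times O$.
\end{proof}

\subsection{Local coupling: infinite variation}

\begin{prop}\label{iv}
Let $\sigma=\beta_1=0$ and $\int_0^1z\,\mu(\d z)=\infty$. If $x_1\in(0,1)$ and
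$g(x_1)\le\alpha/2$, then $(0,x_1)$ contains a Dobrushin point.
\end{prop}

For the proof, replace $g(x)$ by $g(x^+\wedge x_1)$, $x\in\R$. Delete the
catastrophes, the jumps of $M$ with $z>1$ and the jumps of $N$ with
$|\e^z-1|>1/2$. We obtain
\begin{equation}\label{Z}
\d Z_t=[\alpha+\beta Z_t-g(Z_t)]\,\d t+Z_{t-}\,\d U_t
+\int_0^1\!\int_0^{Z_{t-}}z\,\tilde M(\d t,\d z,\d u),
\end{equation}
where $0\le g\le\alpha/2$ and $U$ is a centred pure jump L\'evy process with
L\'evy measure $\hat\nu$ on $[-1/2,1/2]$. In this subsection $\mu$ is restricted
to $(0,1]$, $Z_{s,t}$ is the flow of \eqref{Z}, $(X,Y)$ denotes a coupling of two
copies of $Z$, and $D=|X-Y|$. We put $I=[x_1/4,3x_1/4]$. The constants
$a,\Lambda$ depend only on \eqref{Z} and $x_1$.

\subsubsection{Scales and their costs}

Let $\ep_k=2^{-k}$ and
\[
c(\ep)=\int\Big(z\wedge\frac{z^2}\ep\Big)\mu(\d z),\qquad
d(\ep)=\int\Big(|w|\wedge\frac{w^2}\ep\Big)\hat\nu(\d w),\qquad c_k=c(\ep_k).
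\]
Both functions are nonincreasing, $c_{k+1}\le2c_k$, and $c_k\uparrow\infty$. Let
$\varphi(t,u)$ be predictable with $|\varphi|\le2$, and let
$\|\varphi\|_1=\E\iint|\varphi|\,\d t\,\d u$. Splitting the jumps at a size
$\eta>0$ gives
\begin{equation}\label{mart}
\begin{split}
\E\sup\Big|\iiint z\varphi\,\d\tilde M\Big|
&\lesssim\|\varphi\|_1c(\eta)+\sqrt{\|\varphi\|_1\eta\,c(\eta)},\\
\E\sup_{t\le h}|U_t|&\lesssim h\,d(\eta)+\sqrt{h\eta\,d(\eta)} .
\end{split}
\end{equation}

For $n\ge n_0$, where $n_0$ is large, write
\[
C=2^n,\qquad R=C^{1/100}.
\]
{\it Stage $n$} is the finite interval of scales $\{k:C\le c_k<2C\}$. Call $k$
{\it diffusive} if $\int_{|w|\le\ep_k/8}w^2\,\hat\nu(\d w)\ge\ep_k$. The
{\it branching part} of the stage is its initial segment on which
$d(\ep_k)\le C^{9/10}$. The {\it environmental part} runs from the first
non-diffusive scale after that segment to the end of the stage. The {\it core} of
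a part is what remains when $21n$ scales are removed from each end. Any of these
subsets may be empty.

Let $k_*$ be the first scale of a part with nonempty core. For the two kinds of
part, respectively,
\[
\int_{z>\ep_{k_*+3}}\!z\,\mu(\d z)\ge c_{k_*}-\frac{c_{k_*+3}}8\ge\frac C2,\qquad
\int_{|w|>\ep_{k_*+3}}\!|w|\,\hat\nu(\d w)\ge d(\ep_{k_*})-1\ge\frac{C^{9/10}}2 .
\]
Hence, for some $0\le j\le k_*+2$, the {\it block}
$\{\ep_{j+1}<|\cdot|\le\ep_j\}$ has mass at least $(j+1)C^{3/2}$ under $\mu$,
respectively $\hat\nu$. Indeed, both measures have finite second moments, so
otherwise the integral would be
$\lesssim\sum_j\min\{(j+1)C^{3/2}\ep_j,\ep_j^{-1}\}\lesssim nC^{3/4}$. Fix such a
$j$ for each part and put $v=\ep_j$. Every $k$ in the core satisfies
$\ep_k/v\le C^{-20}$.

Since $g$ is only continuous, we must avoid the places where it is steep. Put
\[
G_v(x)=\frac{g(x+4v)-g(x-4v)}v,\qquad G=\sum_{n\ge n_0}n^{-2}\sum_vG_v,\qquad
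A_t=\int_0^tG(Y_s)\,\d s,
\]
where $v$ runs over the at most two values chosen at stage $n$. Then $G$ is lower
semicontinuous and $\int_0^\infty G(x)\,\d x\lesssim1/n_0$. Let $b_0\in(0,1)$ be
a constant, to be chosen before $n_0$. We call $y$ {\it $t$-good} if
$\E_y[b_0\wedge A_t]\le t$.

A {\it move} of duration $t$ is a coupling $(X,Y)$ on $[0,t]$ such that
$\E\sqrt{D_t}\le\e^{2|\beta|t}\sqrt{D_0}$. The synchronous coupling is a move. To
specify a move it suffices to couple the endpoints, since the paths can be filled
in by conditioning. All moves below are measurable in the starting points.

A pair $(x,y)\in I^2$ is {\it at scale $k$} if $\ep_{k+1}<|x-y|\le\ep_k$. A set
of scales has {\it cost at most $\omega$} if there are a function
$\phi(u)=\omega(1\wedge\sqrt{u/\ep})$, with $\ep>0$, and durations $t_k>0$ with
the following property. From every pair at a scale $k$ of the set, with $y$
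$t_k$-good, there is a move such that
\begin{equation}\label{cost}
\E\phi(D_{t_k})\le\e^{2|\beta|t_k}[\phi(D_0)-t_k].
\end{equation}
Every move satisfies $\E\phi(D_t)\le\e^{2|\beta|t}\phi(D_0)$ for every $\phi$ of
this form. Moreover, taking $\ep=\ep_k$ shows that a single scale $k$ has cost at
most $2/\lambda$ if its moves satisfy
\begin{equation}\label{rate}
\E\sqrt{D_{t_k}}\le\e^{2|\beta|t_k}(1-\lambda t_k)\sqrt{D_0}.
\end{equation}

\begin{lem}\label{markov}
Every large scale $k$ has cost $\lesssim1/c_k$. If it is diffusive, it has cost
$\lesssim\ep_k$. The durations can be taken arbitrarily small.
\end{lem}

\begin{proof}
Let $\tau$ be the first time that $D$ leaves $[\ep_k/4,2\ep_k]$ or one of $X,Y$
leaves $(x_1/8,1)$. Up to $\tau$, let $Y$ use an independent copy of the jumps of
$U$ of absolute size at most $\ep_k/8$. All other noise is shared. The order of
$X$ and $Y$ is preserved. By It\^o's formula and the identity
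\begin{equation}\label{sqrt}
\sqrt u=\sqrt{u_0}+\frac{u-u_0}{2\sqrt{u_0}}
-\frac{(\sqrt u-\sqrt{u_0})^2}{2\sqrt{u_0}},
\end{equation}
the drift of $\sqrt{D_t}$ is at most
\[
\frac{|\beta|}2\sqrt{D_t}-a\sqrt{D_0}\Big(c_k
+\ep_k^{-2}\int_{|w|\le\ep_k/8}w^2\,\hat\nu(\d w)\Big)\1_{\{t<\tau\}} .
\]
For small $t_k$ we have $\P(\tau>t_k)\ge1/2$, uniformly over pairs at scale $k$.
This gives \eqref{rate} with the required $\lambda$.
\end{proof}

\subsubsection{Shifting one jump}

Fix a part with nonempty core. For $k\le l$ in the core, put
\[
\osc(k,l)=(c_{l+2n}-c_{k-2n})+(c_{l-j+2n}-c_{k-j-2n}),\qquad m=\osc(k,l)+1/C .
\]
If $\ep_l/C\le\eta\le\delta\le\ep_k$ and $(\delta',\eta')$ is $(\delta,\eta)$ or
$(\delta/v,\eta/v)$, then
\begin{equation}\label{osc}
\delta'\mu((\delta',1])
+\int_{(0,\delta']}\Big(z\wedge\frac{z^2}{\eta'}\Big)\mu(\d z)\le4m .
\end{equation}
To see this, let $u=C^2\ep_k$, respectively $u=C^2\ep_k/v$. For $z\le u/2$ we
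have $z^2/u\le\frac12(z\wedge z^2/\eta')$, so these $z$ contribute at most
$2(c(\eta')-c(u))\le2\osc(k,l)$. The other $z$ contribute at most
$2\delta'c(u/2)/u\le4/C$.

Suppose that $\osc(k,l)\le R$ and fix $\delta\in[\ep_l/C,\ep_k]$. Define
\[
\Gamma=\int_{(\delta,1]}z\,\mu(\d z)\qquad\text{or}\qquad
\Gamma=1+\int_{(\delta,\delta/v]}z\,\mu(\d z)
\]
for a branching or an environmental part, respectively. Then $1\le\Gamma\le3C$,
and in the branching case $\Gamma\ge c(\delta)-4m\ge C/2$.

A jump from the block is a map $Kx=x+w_0+w_1x$. In the branching case $w_1=0$ and
$v/2<w_0\le v$. In the environmental case $w_0=0$ and $v/2<|w_1|\le v$. Let
$\iota$ be the sign of $w_0+w_1$, and define $F_x$ by \eqref{F}. Given a
partition $0=s_0<\dots<s_\ell=H$ with steps $h_i=s_i-s_{i-1}$, put
$Z_t=Z_{0,t}(x)$, $Y_t=Z_{0,t}(y)$ and
\[
\hat Z_t=Z_{s_{i-1},t}(KZ_{s_{i-1}}),\qquad\Delta_t=\hat Z_t-KZ_t,\qquad
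s_{i-1}<t\le s_i .
\]

\begin{lem}\label{insert}
Let $H\le C^{-19}$ and $\eta\ge\ep_l/C$, with $v\Gamma h_i\le\eta$ for all $i$
and $\ell\eta\le2v\Gamma H$. Let $x,y\in I$, where $|x-y|\le\ep_k$ and $y$ is
$H$-good. There are a centred L\'evy process $\Theta$ and an independent Poisson
process $\Pi$ of rate $\lesssim vm/\delta$, not depending on the partition, with
\[
\E\Theta_t^2\lesssim vm\delta t,\qquad
\E|\Theta_t|\lesssim vmt+\sqrt{vm\eta't}\quad(\ep_l/C\le\eta'\le\delta),
\]
such that the following hold outside an event of probability $\lesssim R^{-5/2}$.
\begin{itemize}
\item[\rm(a)] $Z>x_1/8$ and $|\hat Z-Z|\le2v$ on $[0,H]$, and
\[
\int_0^H|g(\hat Z_t)-g(Z_t)|\,\d t\le v\int_0^HG_v(Y_t)\,\d t\le n^2R^{5/2}vH .
\]
\item[\rm(b)] If $\Pi$ has no jump in $(s_{i-1},s_i]$, then, with
$av\Gamma h_i\le a_i\le\Lambda v\Gamma h_i$,
\[
-\iota\Delta_{s_i}=a_i+\int_{s_{i-1}}^{s_i}|g(\hat Z_t)-g(Z_t)|\,\d t
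+\Theta_{s_i}-\Theta_{s_{i-1}}+e_i .
\]
\item[\rm(c)] $|F_x(s_i)-F_x(s_{i-1})|\le|\Delta_{s_i}|+e_i'$ with $e_i'\ge0$,
and $\sum_i(|e_i|+e_i')\le\ell\eta/R^2$.
\end{itemize}
\end{lem}

\begin{proof}
Extend $M$ to $u\in\R$, and let $M'$ be its image under the predictable shift
$u\mapsto u-Z_{t-}$. It has the same compensator as $M$, so it is again a Poisson
random measure. On each step $\Delta$ starts from zero and solves
\begin{equation}\label{Delta}
\begin{split}
\d\Delta_t={}&-[w_1(\alpha-g(Z_t))+g(\hat Z_t)-g(Z_t)]\,\d t
+(\Delta_{t-}+w_0)(\beta\,\d t+\d U_t)\\
&+\iint z\varphi(t,u)\,\tilde M'(\d t,\d z,\d u).
\end{split}
\end{equation}
Here $\varphi(t,\cdot)=\1_{(0,\hat Z_{t-}-Z_{t-}]}-w_1\1_{(-Z_{t-},0]}$, with
$\1_{(0,u]}:=-\1_{(u,0]}$ for $u<0$. By order preservation,
$\iota(g(\hat Z)-g(Z))\ge0$.

{\it Step 1: a priori bound.} Let $\tau$ be the first time that
$Z_t\notin(x_1/8,1)$, or $|Z_t-Y_t|>v$, or $|\Delta_t|>v$, or
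$\int_0^tG_v(Y_s)\,\d s>n^2R^{5/2}H$. Before $\tau$,
\[
|\hat Z-Z|\le2v,\qquad|g(\hat Z)-g(Z)|\le vG_v(Y),\qquad
\int|\varphi|\,\d u\le3v .
\]
The term $w_0(\beta\,\d t+\d U_t)$ occurs only in the branching case. There
$vh_i\le2\eta/C$ and $d(\eta/v)\le C^{9/10}$. By \eqref{mart} with $\eta/v$ in
place of $\eta$, its supremum over a step has mean
$\lesssim\eta C^{-1/20}=\eta/R^5$.

Let $\Xi_i=\E\sup\{|\Delta_t|:s_{i-1}<t\le s_i\wedge\tau\}$, which is finite.
Since $c(\eta)\le2C$, the estimates \eqref{leng} and \eqref{mart} give
\[
\Xi_i\lesssim\sqrt H\,\Xi_i+C\eta
+v\,\E\int_{s_{i-1}\wedge\tau}^{s_i\wedge\tau}G_v(Y_t)\,\d t .
\]
As $vH\le\ell\eta$, it follows that $\sum_i\Xi_i\lesssim C\ell\eta$. The four
ways in which $\tau\le H$ can occur have probabilities $\lesssim H$,
$\lesssim\ep_k/v$, $\lesssim C\ell\eta/v\lesssim C^2H$ and $\le R^{-5/2}$. The
last bound holds because $y$ is $H$-good and $R^{5/2}H\le b_0$. Hence
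$\P(\tau\le H)\lesssim R^{-5/2}$, which proves (a).

{\it Step 2: the errors.} Let $\varphi_0=\1_{(0,Kx-x]}-w_1\1_{(-x,0]}$. Let
$-\iota e_i$ be the integral over the $i$th step of
$(\Delta_{t-}+w_0)(\beta\,\d t+\d U_t)+\iint z(\varphi-\varphi_0)\,\d\tilde M'$.
We have $\int|\varphi-\varphi_0|\,\d u\le|\Delta_{t-}|+2v|Z_{t-}-x|$ and
$\E|Z_t-x|\lesssim\sqrt H$. So, on the $i$th step stopped at $\tau$,
$\|\varphi-\varphi_0\|_1\lesssim\sqrt H(\Xi_i+\eta)$. By \eqref{leng} and
\eqref{mart},
\[
\E[|e_i|;\tau>H]\lesssim H^{1/4}C^{1/2}(\Xi_i+\eta)+\eta/R^5 .
\]
The quantity $|F_x(s_i)-F_x(s_{i-1})|$ is the distance at time $H$ between two
synchronous solutions that are $|\Delta_{s_i}|$ apart at time $s_i$. Let $e_i'$
be the positive part of the change in this distance. Dropping the competition
term, which is nonpositive, and using \eqref{leng} and \eqref{mart} again, we get
$\E[e_i';\tau>s_i]\lesssim\sqrt{HC}(\Xi_i+\eta)$. Summing over $i$, the total
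error on $\{\tau>H\}$ has mean
$\lesssim(H^{1/4}C^{3/2}+R^{-5})\ell\eta\lesssim\ell\eta/R^5$. Markov's
inequality gives (c).

{\it Step 3: the main term.} Let $\mathsf S,\mathsf S'$ denote independent
centred pure jump L\'evy processes with L\'evy measure $\mu$. In the two cases,
the process $\iota\iiint z\varphi_0\,\d\tilde M'$ has the form
\[
\mathsf S(w_0t),\qquad\text{respectively}\qquad
\chi\,\mathsf S(|w_1|xt)-|w_1|\,\mathsf S'(\chi xt),\quad\chi=1\wedge(1+w_1).
\]
Let $\Pi$ count the jumps of $\mathsf S$ larger than $\delta$ and those of
$\mathsf S'$ larger than $\delta/v$. Let $-\Theta$ be the compensated
contribution of the other jumps. The bounds on $\Pi$ and $\Theta$ follow from
\eqref{osc}. The compensators of the jumps counted by $\Pi$ contribute
$-w_0\Gamma t$, respectively $-\chi|w_1|x(\Gamma-1)t$. The remaining drift of
$\iota\Delta$ is $-|w_1|(\alpha-g(Z))$. It has the same sign, and
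$\alpha/2\le\alpha-g\le\alpha$. These two terms make up $-a_i$, which proves (b).
\end{proof}

We now mark atoms of the block: atoms of $M$ with $z$ in the block and
$u\le x_1/8$, or atoms of $N$ with $\e^z-1$ in the block. By independent thinning
we can have any rate $\rho\le(j+1)C^{3/2}x_1/8$. A marked atom acts as its map
$K$ on every state above $x_1/8$.

\begin{lem}\label{swap}
A scale $k$ in the core with $\osc(k,k)\le R$ has cost
\[
\lesssim R^8\big[(j+1)^{-1}C^{-3/2}+(\ep_k/v)^{1/2}\big].
\]
\end{lem}

\begin{proof}
Take $l=k$, $\delta=\ep_k/R^2$, $\eta=\ep_k/R^3$, $t_k=H=2\eta/(v\Gamma)$ and
$\rho=\min\{(j+1)C^{3/2}x_1/8,(v/\ep_k)^{1/2}\}$. Then $\rho H\le C^{-9}$.

For $s\in(0,H/2)$, apply Lemma \ref{insert} with $x=y$ to the partition
$(0,s,s+H/2,H)$. On the middle step, $\Pi$ has a bounded mean number of jumps,
and the increment of $\Theta$ has variance $\lesssim\delta^2=R^2\eta^2$. By
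Cantelli's inequality, this increment is at least $-a\eta/2$ with probability
$\gtrsim R^{-2}$, where $a$ is the constant in (b). Its absolute value exceeds
$\ep_k/10$ with probability $\lesssim R^{-4}$. The integral in (b) is at most
$2n^2R^{5/2}\eta=o(\ep_k)$. As $\Theta$ and $\Pi$ are independent, with
probability $\gtrsim R^{-2}$ there is no marked atom, $Y>x_1/8$ on $[0,H]$, and
\begin{equation}\label{spread}
a\eta/3\le|\Delta_{s+H/2}|\le\ep_k/8 .
\end{equation}
On this event, $\Delta_{s+H/2}$ is the difference between the values of
$Y_{s+H/2}$ obtained by inserting the atom $K$ at time $s$ and at time $s+H/2$.

Let $T_*$ be the first $t\in[H/2,H]$ such that there is a marked atom at $t$ or
at $t-H/2$, with $T_*=H$ if there is none. It is a stopping time. Moving this
atom to the other of the two times is an involution which preserves $T_*$ and the
law of the noise. Let $X^1,X^2$ and $Y^1,Y^2$ be the values at $T_*$ of the
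solutions from $x$ and from $y$, under a configuration and under its image. Drive
$X$ by the original noise. Drive $Y$ by its image if
\[
a\eta/3\le|Y^1-Y^2|\le\ep_k/8\qquad\text{and}\qquad
\big||X^i-Y^i|-D_0\big|<a\eta/6,\quad i=1,2,
\]
and by the original noise otherwise. This rule is invariant under the involution,
so it defines a coupling.

The exchange keeps the order of $X_{T_*}$ and $Y_{T_*}$, and so it keeps the sum
of their distances in the two configurations. Hence $\E D_{T_*}$ is the same as
under the synchronous coupling, and is at most $\e^{|\beta|H}D_0$. Whenever the
condition on $|Y^1-Y^2|$ holds, we have $|D_{T_*}-D_0|\ge a\eta/6$ in at least
one of the two configurations, whether or not the exchange is made. By
\eqref{mecke} and \eqref{spread}, this deviation has probability
$\gtrsim\rho H/R^2$. Therefore
$\E(\sqrt{D_{T_*}}-\sqrt{D_0})^2\gtrsim\rho HR^{-8}D_0$. The coupling is
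synchronous after $T_*$. So \eqref{sqrt} yields \eqref{rate} with
$\lambda\gtrsim\rho/R^8$.
\end{proof}

The next move passes arbitrarily many scales at once.

\begin{lem}\label{run}
An interval $[k',l]$ in the core with $k'\ge4j$ and $\osc(k',l)\le2/R$ has cost
$\lesssim R^3C^{-3/2}$.
\end{lem}

\begin{proof}
Let $(x,y)$ be at a scale $k\in[k',l]$, so that $m\lesssim1/R$. Take
\[
\delta=\ep_k,\quad t_k=H=\frac{\sqrt R\,\ep_k}{v\Gamma},\quad
\ell=\Big\lceil\frac{R^{9/2}\ep_k}{\ep_l}\Big\rceil,\quad
\eta=\frac{v\Gamma H}\ell,\quad\rho=\frac{C^{3/2}x_1}8 .
\]
Then $\ep_l/(2R^4)\le\eta\le\ep_l/R^4$ and $\ell\eta=\sqrt R\,\ep_k$. Suppose
that $y$ is $H$-good. Apply Lemma \ref{insert} to the starting points $x$ and
$y$, once with the partition of Lemma \ref{cross}, and once with the trivial
partition and $\ell\eta$ in place of $\eta$. The following hold with probability
tending to one as $n\to\infty$, uniformly in all the other parameters.
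\begin{itemize}
\item There are no marked atoms and no jumps of $\Pi$, because $\rho H\to0$ and
$vmH/\delta\lesssim R^{-1/2}$.
\item $\sum_i|\Theta_{s_i}-\Theta_{s_{i-1}}|\le R^{-1/4}\ell\eta$, because each
term has mean $\lesssim\eta/\sqrt R$.
\item $|F_x(H)-F_y(H)|\le R^{-1/4}\ell\eta$, because its mean is $\lesssim\ep_k$.
\item $Z$ and $Y$ stay within $v$ of $y$, because
$H/v^2\le\sqrt R\,\ep_k/v^3\le\sqrt R\,(\ep_k/v)^{1/3}\to0$. Here we used
$\ep_k\le v^4$.
\end{itemize}
By the last property and (a),
\[
|g(\hat Z)-g(Z)|\le g(y+3v)-g(y-3v)\le v\inf_{t\le H}G_v(Y_t)\le n^2R^{5/2}v .
\]
So on the fine partition, the first two terms in (b) add up to at most $R^3\eta$.
On the trivial partition, (b) gives $\iota(F_x(H)-F_x(0))\ge3a\ell\eta/4$, and
likewise for $y$. Thus Lemma \ref{cross} applies with $\zeta=R^3\eta$ and
$\xi=a\ell\eta/2$. For $\Omega'$ we take the event that there is no marked atom
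and $Z,Y>x_1/8$ on $[0,H]$.

Integrate over $K$ and use \eqref{mecke}. We obtain a partial coupling of the
laws of $Z_{0,H}(x)$ and $Z_{0,H}(y)$ of mass $p=a\rho H/(16R^3)$, under which
the distance is at most $\eta_0=2\ep_l/R\le D_0/16$. By the
Kantorovich--Rubinstein duality, the remaining measures, of mass $1-p$, can be
coupled with integrated distance at most $\e^{|\beta|H}D_0+p\eta_0$. Hence
\[
\E\sqrt{D_H}\le p\sqrt{\eta_0}+\sqrt{(1-p)(\e^{|\beta|H}D_0+p\eta_0)}
\le\e^{|\beta|H/2}\sqrt{D_0},
\]
and we have a move. Let $\phi(u)=\omega(1\wedge\sqrt{u/\ep_{l+1}})$. Then
$\phi(D_0)=\omega$ and $\E\phi(D_H)\le\omega(1-p/2)$. So \eqref{cost} holds with
$\omega=2H/p=32R^3/(a\rho)$, which does not depend on $k$.
\end{proof}

\subsubsection{Summation over the scales}

\begin{lem}\label{total}
The scales of the stages $n\ge n_0$ can be partitioned into sets whose costs have
a finite sum.
\end{lem}

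\begin{proof}
The scales outside the parts are diffusive, so their total cost is
$\lesssim\sum_k\ep_k$. Fix a part of stage $n$. Summing over its core gives
$\sum_k\osc(k,k)\lesssim nC$. We divide the part into four classes.
\begin{itemize}
\item[(1)] The scales outside the core cost $\lesssim n/C$ in total, by Lemma
\ref{markov}.
\item[(2)] There are $\lesssim nC/R$ scales in the core with $\osc(k,k)>R$. They
cost $\lesssim n/R$ in total, by Lemma \ref{markov}.
\item[(3)] Among the other scales, $\lesssim nCR+j$ satisfy $\osc(k,k)>1/R$ or
$k<4j$. They cost $\lesssim nR^9C^{-1/2}$ in total, by Lemma \ref{swap}.
\item[(4)] The remaining scales form $\lesssim nCR$ intervals. Cut each of them
from left to right into maximal intervals $[k',l]$ with $\osc(k',l)\le2/R$. At
each cut, $c_{k+2n}+c_{k-j+2n}$ has increased by more than $1/R$ between $k=k'$
and $k=l+1$. So there are at most $4CR$ cuts, and Lemma \ref{run} gives a total
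cost $\lesssim nR^4C^{-1/2}$.
\end{itemize}
Thus the part costs $\lesssim n2^{-n/100}$, which is summable in $n$.
\end{proof}

It remains to control the time spent at points that are not good.

\begin{lem}\label{occ}
For $T\le1$ we have
$\int_0^\infty\E_y[b_0\wedge A_T]\,\d y\lesssim
T\big(b_0+\int_0^\infty G(x)\,\d x\big)$.
\end{lem}

\begin{proof}
Suppose first that $\mu,\hat\nu$ are finite and $g$ is smooth. Start $Z$ from
Lebesgue measure on $\R_+$ and kill it at rate
\[
\psi(x)=g'(x)+\int(z-x)^+\mu(\d z),\qquad\text{so that}\quad
\int_0^\infty\psi(x)\,\d x\le\frac\alpha2+\frac12\int z^2\,\mu(\d z).
\]
The forward operator of the killed process maps the constant function $1$ to
\[
-\beta+g'(x)+\int[(x-z)^+-x+z]\,\mu(\d z)+\int\frac{w^2}{1+w}\,\hat\nu(\d w)
-\psi(x)\le\Lambda,
\]
where $\Lambda=|\beta|+2\int w^2\hat\nu(\d w)$. So $\e^{\Lambda t}$ is a
supersolution of the forward equation. By induction on the number of jumps, the
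killed process has density at most $\e^{\Lambda t}$ at time $t$. Bound
$b_0\wedge A_T$ by $b_0$ if the process is killed before $T$, and by $A_T$
otherwise. This gives the bound $T\e^\Lambda(b_0\int\psi+\int G)$.

In general, approximate \eqref{Z} by dropping the compensated small jumps and
mollifying $g$, with $G$ kept fixed. The characteristics converge locally
uniformly to continuous limits, and \eqref{Z} is well posed. Hence the laws
converge weakly in the Skorokhod space \cite[Theorem IX.4.8]{JS}. The functional
$b_0\wedge A_T$ is lower semicontinuous, so Fatou's lemma gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iv}]
Take $b_0$ and $T$ small, as specified below. Then take $n_0$ so large that
$\int G\le b_0$ and all durations $t_k$ are at most $T/2$. Let $k_0$ be the first
scale of stage $n_0$. By Lemma \ref{occ}, some $y_0\in[3x_1/8,5x_1/8]$ satisfies
\begin{equation}\label{y0}
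\E_{y_0}[b_0\wedge A_T]\lesssim b_0T .
\end{equation}
Let $\Phi$ be the sum of the functions $\phi$ attached to the sets in Lemma
\ref{total}. It is bounded and $\Phi(0+)=0$.

Start from $(x,y_0)$ and concatenate moves as follows. At scale $k$, use the move
in \eqref{cost} if the position of $Y$ is $t_k$-good. Otherwise {\it wait}, that
is, run the synchronous coupling for the time $t_k$. Let $0=T_0\le T_1\le\dots$
be the times at which the moves end. Stop at the first $T_i$ at which $D=0$, or
$D>\ep_{k_0}$, or $(X,Y)\notin I^2$, or $A\ge b_0$, or $T_i\ge T/2$. Each of
$X,Y$ evolves as a copy of $Z$. We have four estimates.
\begin{itemize}
\item By \eqref{cost}, the total duration of the moves other than waiting has
mean $\lesssim\Phi(D_0)$.
\item The duration of a waiting move is less than the conditional mean of
$b_0\wedge(A_{T_{i+1}}-A_{T_i})$. These variables add up to at most
$2(b_0\wedge A_T)$. By \eqref{y0}, the total waiting time is at least $T/4$ with
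probability $\lesssim b_0$.
\item Since $\e^{-2|\beta|T_i}\sqrt{D_{T_i}}$ is a supermartingale, we stop with
$D>\ep_{k_0}$ with probability $\lesssim\sqrt{D_0/\ep_{k_0}}$.
\item For $x$ near $y_0$, we stop with $A\ge b_0$ or $(X,Y)\notin I^2$ with
probability $\lesssim T$.
\end{itemize}
So $b_0$ and $T$ can be chosen such that, for all $x$ close enough to $y_0$, the
following has probability at least $7/8$: either we stop with $D=0$, or we make
infinitely many moves before time $T/2$. In the second case $D_{T_i}\to0$,
because the duration of a move depends only on its scale.

Let $f:\R_+\to[0,1]$ be Lipschitz and put $u(t,x)=\E_xf(Z_{T-t})$. By
\eqref{sync}, $u(t,\cdot)$ is Lipschitz uniformly in $t$. The bounded martingale
$u(T_i,X_{T_i})-u(T_i,Y_{T_i})$ therefore tends to zero on the above event. Hence
$|u(0,x)-u(0,y_0)|\le1/8$, and the laws of $Z_T$ from $x$ and $y_0$ are within
$1/8$ of each other in $\|\cdot\|$. Finally, the solution of \eqref{X} agrees
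with $Z$ until it exceeds $x_1$ or a deleted jump occurs. For small $T$ this
happens before $T$ with probability at most $1/8$, uniformly on $I$. Thus
$\|P_T(x,\cdot)-P_T(x',\cdot)\|\le1/2$ for $x,x'$ near $y_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{general}, Theorem \ref{main} and
Corollary \ref{convex}}

\begin{lem}\label{access}
Assume Conditions \ref{N} and \ref{L}, and let $R_0>0$. There is a Dobrushin
point $x_0$ such that each open neighbourhood $O$ of $x_0$ satisfies
$\inf_{x\le R_0}P_t(x,O)>0$ for some $t$.
\end{lem}

\begin{proof}
{\it Case 1: {\rm(i)} holds.} The coefficient $\beta_0-b$ in the equation of
$X^\circ$ can be made arbitrarily negative by a modification whose law is
absolutely continuous on bounded time intervals. If $\sigma+\beta_1>0$, use
Girsanov's theorem, localized at $\tau_n$. If
$\int_0^1z\,(\mu+\nu)(\d z)=\infty$, delete the jumps with $z>\delta$ for a small
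$\delta$; a similar truncation is used in \cite{LZZ}. If $\nu((-\infty,0))>0$,
multiply the intensity of the jumps with $z<-\delta$ by a large constant. Under
the modification, the mean at time $1$ is as small as we wish. Hence
\begin{equation}\label{zero}
\P_x(X_1^\circ<\ep)>0,\qquad x\ge0,\ \ep>0 .
\end{equation}
By \eqref{sync}, \eqref{dom} and \eqref{zero}, it suffices to find a Dobrushin
point such that each of its neighbourhoods $O$ has $\P_0(X_t^\circ\in O)>0$ for
some $t$.

Since $\alpha>0$, the process $X^\circ$ does not vanish identically on any time
interval. Choose $x_1\in(0,1)$ with $g(x_1)\le\alpha/2$ such that $X^\circ$,
started at $0$, exceeds $x_1$ with positive probability.

Suppose first that $\sigma+\beta_1>0$ or $\int_0^1z\,\mu(\d z)<\infty$. Then
every $x_0\in(0,x_1)$ is a Dobrushin point. This is Proposition \ref{gauss} if
$\sigma+\beta_1>0$. Otherwise $\nu\ne0$, and Proposition \ref{fv} applies with
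\[
\vartheta=-(\e^z-1)(\alpha-g(x_0))-[g(\e^zx_0)-g(x_0)]\ne0 .
\]
By right continuity, $X^\circ$ started at $0$ spends positive time in $(0,x_1)$.
So we can take $x_0\in(0,x_1)$ in the support of some
$\P_0(X_t^\circ\in\cdot)$.

In the remaining situation, take $x_0\in(0,x_1)$ from Proposition \ref{iv}. Once
$X^\circ$ has exceeded $x_1$, delete the jumps of $N$ with $|z|>\delta_0$, where
$\delta_0$ is so small that the process cannot jump downwards over $O$. Then
delete the jumps of $M$ with $z>\delta$. For small $\delta$, the process falls
below $x_0$ with positive probability, as in \eqref{zero}. On that event it
visits $O$, and so it spends positive time there.

{\it Case 2: {\rm(ii)} holds and {\rm(i)} fails.} Now $\sigma=\beta_1=0$, and the
jumps of $M$ and $N$ are positive and of finite variation. When they are left
uncompensated, the drift is $\gamma_*(x)=\alpha+\beta_*x-g(x)$ for a constant
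$\beta_*$. The function $\gamma_*(x)/x$ is strictly decreasing. Hence
$\vartheta\ne0$ for every available linear map $K$.

Consider a path made of pieces of the flow of $\gamma_*$ and finitely many
catastrophes, with factors in $\supp q$ and at points where $r>0$. With positive
probability, locally uniformly in the starting point, $X$ ends in any given
neighbourhood of the endpoint of this path. Indeed, after the jumps of $M,N$
larger than $\delta$ are deleted, the remaining ones have small total size, and
$\gamma_*$ is one-sided Lipschitz.

If $\gamma_*$ has a zero $x_*$, the flow converges to $x_*$ uniformly on
$[0,R_0]$. Since $x_*$ is not absorbing, some $K$ is available there, and
$\vartheta=\gamma_*(Kx_*)\ne0$. So we take $x_0=x_*$.

Otherwise $\gamma_*>0$ on $\R_+$. Then $q\ne\delta_1$ and $\{r>0\}$ is unbounded,
for if not, $X_t\to\infty$ from large starting points, contrary to Condition
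\ref{L}. Choose $z\in\supp q\setminus\{1\}$ and $x_0>x'>R_0$ with $r>0$ on
$[x',x_0]$. Then $x_0$ is a Dobrushin point. A catastrophe from $y\in[x',x_0]$ to
$zy$, followed by the flow back to $y$, takes the time
$\int_z^1y\,\d s/\gamma_*(sy)$. This time is continuous and strictly increasing
in $y$, so finite sums of such times fill a half-line. The flow reaches $x_0$
from $[0,R_0]$ in bounded time. By inserting such loops, for large $t$ we can
join every $x\le R_0$ to $x_0$ in time exactly $t$. Compactness finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For sufficiency we follow the proof of Harris' theorem in \cite{HM}. Let
$\Lambda$ be as in Condition \ref{L}, and take $R_0$ with $V\ge8\Lambda$ outside
$[0,R_0]$. By Lemma \ref{access}, there are $p>0$ and a large $t$ such that
$P_tV\le V/2+\Lambda$ and $\|P_t(x,\cdot)-P_t(y,\cdot)\|\le1-p$ for
$x,y\le R_0$. Consider the metric $(1+s)\1_{\{x\ne y\}}$, where
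$s=p(V(x)+V(y))/(4\Lambda)$. Under a maximal coupling of $P_t(x,\cdot)$ and
$P_t(y,\cdot)$, its mean is at most $1-p/2+s/2$ if $x,y\le R_0$. Otherwise
$s\ge2p$, and the mean is at most $1+3s/4$. So $P_t$ is a strict contraction for
the corresponding Wasserstein distance, which is equivalent to the complete
metric $W_V$. Its fixed point $\pi$ is stationary, and \eqref{erg} follows
because $P_uV\le2\Lambda V$ for all $u$. Convergence from every starting point
shows that $\pi$ is the only stationary distribution.

Conversely, assume \eqref{erg}. Each $P_tV$ is integrable for all
$\varrho\in\mathcal P_V$, so $P_tV/V$ is bounded. Thus
$\varrho\mapsto\e^{\lambda t}\varrho(P_tV-\pi(V))$, $t\ge0$, are bounded linear
functionals on the Banach space of signed measures with norm
$\int V\,\d|\varrho|$. They are pointwise bounded by \eqref{erg}. The uniform
boundedness principle gives Condition \ref{L}, with the same $\lambda$. This
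direction does not use Condition \ref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=x/(1+x)$ and $h(u)=(1+u)^\theta-1-\theta u$. Then
\begin{align*}
\frac{\mathcal LV(x)}{V(x)}={}&\theta\,\frac{\alpha+(\beta_0-b)x-g(x)}{1+x}
+\frac{\theta(\theta-1)}2\,\frac{\sigma^2x+\beta_1^2x^2}{(1+x)^2}
+x\int h\Big(\frac z{1+x}\Big)\mu(\d z)\\
&+\int h(s(\e^z-1))\,\nu(\d z)+r(x)\int[(1-s+sz)^\theta-1]\,q(\d z).
\end{align*}
Since $|h(u)|\lesssim|u|\wedge u^2$ for $u\ge-1$, dominated convergence gives
\[
\mathcal LV(x)/V(x)=\kappa_\theta(x)+o(1+|\kappa_\theta(x)|),\qquad x\to\infty .
\]
If $\limsup\kappa_\theta<0$, then $\mathcal LV\le\Lambda-\lambda V$ for some
$\lambda,\Lambda>0$, and Theorem \ref{general} applies.

Conversely, assume \eqref{erg}. We may suppose that
$\liminf\kappa_\theta>-\infty$. Let $\kappa<\liminf\kappa_\theta$. Then
$|\mathcal LV|\lesssim V$ and $\mathcal LV\ge\kappa V-\Lambda$. By \eqref{mean}
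and $\theta<1$, the variables $V(X_{t\wedge\tau_n})$, $n\ge1$, are uniformly
integrable. So $P_tV=V+\int_0^tP_u\mathcal LV\,\d u$, and therefore
$\liminf_{x\to\infty}P_tV(x)/V(x)\ge\e^{\kappa t}$. Condition \ref{L} now gives
$\e^{\kappa t}\lesssim\e^{-\lambda t}$ for all $t$. Hence $\kappa\le-\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
The function $g(x)/x$ is nondecreasing and $\kappa_\theta(\infty)$ exists. By
Theorem \ref{main}, we only need to show that an absorbing state $x_*$ excludes
\eqref{erg}. In that case, between catastrophes $X$ follows a locally Lipschitz
vector field whose only zero is $x_*$. From $x\ne x_*$ this flow is strictly
monotone and never reaches $x_*$. The time of the next catastrophe has no atoms,
so it lands at $x_*$ with probability zero. Thus $P_t(x,\{x_*\})=0$ for all $t$,
whereas $\delta_{x_*}$ is stationary.
\end{proof}

\end{document}
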